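\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\def\bC{\mathbb C}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bP{\mathbb P}
\def\bK{\mathbb K}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\oM{\overline{M}}
\def\ocM{\overline{\mathcal M}}
\def\oY{\overline{Y}}
\def\tX{\tilde X}
\def\tD{\tilde D}
\def\tW{\tilde W}
\def\hE{\hat E}
\def\hDelta{\hat\Delta}
\def\lc{\operatorname{lc}}
\def\sts{\operatorname{ss}}
\def\ord{\operatorname{ord}}
\def\Proj{\operatorname{Proj}}
\def\dv{\operatorname{div}}
\def\ks{\operatorname{ks}}
\def\pr{\operatorname{pr}}
\def\eps{\varepsilon}

\newtheoremstyle{mystyle}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{mystyle}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
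\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newtheoremstyle{myreview}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{myreview}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Review}[Theorem]{}
\numberwithin{equation}{Theorem}

\begin{document}
\title[Log canonical compactifications of moduli spaces]{Log canonical and stable pair\\ compactifications of moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the log canonical compactification of any moduli space of log smooth canonically polarized pairs with the log canonical modification of its compactification by stable pairs. In particular the two coincide, as they do for $M_{0,k}$, whenever the latter has log canonical boundary.
\end{abstract}

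\maketitle

\section{Introduction and Statement of Results}

All varieties are defined over $\bC$. Let $\ocM$ be the Koll\'ar--Shepherd-Barron--Alexeev stack of stable pairs $(X,D)$ of dimension $n\ge1$ and volume $v=(K_X+D)^n$, with fixed rational coefficients, and let $\oM$ be its coarse space \cite{Ko2}. A smooth variety $Y$ with a family of stable pairs and a quasi-finite moduli map $\mu\colon Y\to\oM$ has two candidates for a natural compactification. The \emph{stable pair compactification} $\oY_{\sts}$ is the normalization of the closure of $\mu(Y)$ in the function field of $Y$. The other candidate makes no reference to the family. Let
$$R(Y)=\bigoplus_{k\ge0}H^0\bigl(Z,k(K_Z+B)\bigr)$$
be the log canonical ring, computed on any smooth projective compactification $Z$ with simple normal crossing boundary $B$. One calls $Y$ \emph{log minimal} if the forms of some degree embed $Y$. If moreover $R(Y)$ is finitely generated, then $\oY_{\lc}=\Proj R(Y)$ is the \emph{log canonical compactification}.

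For $M_{0,k}$ both constructions give $\oM_{0,k}$. Hacking, Keel, and Tevelev \cite{HKT} compared them for del Pezzo surfaces with their lines, and Keel and Tevelev \cite{KT} for hyperplane arrangements, where they usually differ. These comparisons rest on an explicit knowledge of the boundary. We determine the relation between the two spaces in general.

\begin{Definition}
A family of stable pairs $(X,D)\to Y$ over a smooth variety is \emph{equisingular} if there is a projective birational morphism $p\colon\tX\to X$, with $\tX$ smooth over $Y$, and a reduced divisor $\tD$ with simple normal crossings over $Y$, such that $p^*(K_X+D)\le K_{\tX}+\tD$.
\end{Definition}

The main example is a log smooth family, with $\tX=X$. We allow $\tX$ to be disconnected, so every family is equisingular over a dense open set.

Let $\Delta$ be a boundary on a normal variety $Z$. Recall that a \emph{log canonical modification} of $(Z,\Delta)$ is a projective birational morphism $Z'\to Z$ such that $(Z',\Delta')$ is log canonical and $K_{Z'}+\Delta'$ is ample over $Z$, where $\Delta'$ is the strict transform of $\Delta$ plus the reduced exceptional divisor. It is unique, it is determined locally on $Z$, and it is an isomorphism wherever $(Z,\Delta)$ is log canonical \cite{OX}. On any normal compactification of $Y$ we write $B$ for the sum of the prime divisors outside $Y$.

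\begin{Theorem}\label{lcthm}
Let $Y$ be a smooth variety with an equisingular family of stable pairs whose moduli map is quasi-finite.
\begin{enumerate}
\item If $Z$ is a projective compactification of $Y$ and $(Z,B)$ is log canonical, then the identity of $Y$ extends to a morphism $Z\to\oY_{\sts}$.
\item $R(Y)$ is finitely generated if and only if $(\oY_{\sts},B)$ has a log canonical modification. In this case $Y$ is log minimal, and the log canonical modification is $\oY_{\lc}\to\oY_{\sts}$.
\item $\oY_{\sts}$ is the log canonical compactification of $Y$ if and only if $(\oY_{\sts},B)$ has log canonical singularities.
\end{enumerate}
\end{Theorem}

The equivalent conditions in (2) hold when $K_{\oY_{\sts}}+B$ is $\bQ$-Cartier \cite{OX}. By the recent preprints \cite{OA1,OA2} on minimal models and log abundance, they always hold. None of our proofs uses these preprints.

Tropical compactifications fit into the same picture. Recall from \cite{Te} that a very affine variety is \emph{sch\"on} if its tropical compactifications have smooth multiplication map. Every variety has a sch\"on dense open subset \cite{LQ}.

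\begin{Corollary}\label{trop}
In Theorem~\ref{lcthm} suppose that $Y$ is sch\"on. Then for every projective tropical compactification $\oY_{\mathrm{trop}}$ there are birational morphisms
$$\oY_{\mathrm{trop}}\longrightarrow\oY_{\lc}\longrightarrow\oY_{\sts}.$$
The stable limit of a point $y\in Y(\bC(\!(t)\!))$ depends only on the leading terms of the series $u(y)$, $u\in\cO^*(Y)$.
\end{Corollary}

These results follow from a theorem about arbitrary rational maps to $\oM$.

\begin{Definition}
Let $Z$ be a normal variety and $\mu\colon Z\dashrightarrow\oM$ a rational map. A \emph{chart} is a dominant quasi-finite morphism $U\to Z$ from a smooth variety, together with an equisingular family over $U$ whose moduli map is the composite $U\to Z\dashrightarrow\oM$. For a prime divisor $P\subset Z$, let $e_P$ be the least ramification index of a divisor over $P$ in a chart, or $\infty$ if there is no such divisor. The \emph{discriminant} of $\mu$ is
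$$\Delta_\mu=\sum_P\Bigl(1-\frac1{e_P}\Bigr)P.$$
\end{Definition}

The CM class $\kappa=f_*\bigl((K_{X/\ocM}+D)^{n+1}\bigr)$ of the universal family $f$ is ample on $\oM$ \cite{PX}. We normalize it by
$$\lambda=\frac{2\kappa}{n(n+1)v}.$$

\begin{Theorem}\label{main}
Let $(Z,\Delta)$ be a projective log canonical pair and $\mu\colon Z\dashrightarrow\oM$ a rational map with $\Delta_\mu\le\Delta$.
\begin{enumerate}
\item $\mu$ is a morphism.
\item If $K_Z+\Delta$ is nef on the fibres of $\mu$, then $K_Z+\Delta-\mu^*\lambda$ is nef.
\item If $K_Z+\Delta$ is ample on the fibres of $\mu$, then it is ample.
\end{enumerate}
\end{Theorem}

Thus a moduli space of stable pairs is itself a stable pair as soon as its singularities allow:

\begin{Corollary}\label{stable}
Let $\mu\colon Z\to\oM$ be the normalization of an irreducible closed subvariety, for instance of a component. If $(Z,\Delta_\mu)$ is log canonical, then it is a stable pair. More generally, a log canonical modification of $(Z,\Delta_\mu)$ is a stable pair.
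\end{Corollary}

\begin{Corollary}\label{mmp}
In Theorem~\ref{main}, let $g\colon Z\to Z'$ be a contraction to a normal projective variety such that $-(K_Z+\Delta)$ is $g$-nef. Then $\mu$ factors through $g$. In particular all divisorial contractions, flips, and Mori fibrations of any $(K_Z+\Delta)$-minimal model program take place over $\oM$, and so does the Iitaka fibration of a good minimal model.
\end{Corollary}

Positivity of $K_Z+\Delta$ has been studied intensively in connection with Viehweg's hyperbolicity conjecture. Campana and P\u aun \cite{CP}, building on Viehweg and Zuo \cite{VZ}, proved that the base of a smooth canonically polarized family of maximal variation is of log general type. For extensions to other fibres, to pairs, to stacks, and to boundary strata see \cite{PS,WW,CZ,Sh1}. Over a curve, Theorem~\ref{main}(2) is an Arakelov inequality, as in \cite{MVZ}. Versions over higher-dimensional bases are proved in \cite{KoT,Sh2}. These results give bigness, or bound degrees on moving curves. To identify a log canonical model one has to control every curve, including those in the boundary and in the singular locus, and this is what Theorem~\ref{main} does. For stable curves over a normal crossing pair, part (1) goes back to de Jong and Oort \cite{dJO}. Kebekus and Kov\'acs \cite{KK} proved a birational form of the last assertion of Corollary~\ref{mmp} for smooth families over bases of dimension at most three.

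\begin{Remarks}\noindent
\begin{enumerate}
\item Theorem~\ref{lcthm} gives $\oY_{\lc}$ a modular meaning. The normalization of $\ocM\times_{\oM}\oY_{\lc}$ in $Y$ is a Deligne--Mumford stack with coarse space $\oY_{\lc}$, and the family over $Y$ extends to it.
\item Since $\oY_{\lc}$ depends only on $Y$, it dominates the stable pair compactifications for all choices of coefficients of $D$ at once. This applies, for example, to the equisingular locus in the moduli of marked del Pezzo surfaces with their lines, including degrees $1$ and $2$.
\item The hypothesis on the discriminant is needed. Naruki's compactification of the moduli of marked cubic surfaces has normal crossing boundary, but the stable pair compactification is a nontrivial blowup of it \cite{HKT}. There is no contradiction, because this boundary omits the divisors of cubics with an Eckardt point.
\item The constant in the definition of $\lambda$ is optimal for every $n$, see \ref{sharp}.
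\end{enumerate}
\end{Remarks}

\begin{Review}\textsc{Outline of the proof.}
Suppose first that $\mu$ is a morphism. Following Viehweg and Zuo, we take a root of the determinant of a basis of pluricanonical forms. This gives a section $\sigma$ of a logarithmic Higgs bundle on an alteration of $Z$. In \S\ref{higgs} we show that the divisor of $\sigma$ is exactly the one prescribed by the stable family, so that $\sigma$ can be restricted to any boundary divisor. The Higgs field has extra poles which have nothing to do with $\Delta$. Its iterates on $\sigma$ do not see them in codimension one, and in \S\ref{codim2} we use the negativity lemma to remove them in codimension two. With the theorem of Campana and P\u aun this gives an Arakelov inequality on each boundary divisor of a dlt pair (\S\ref{arakelov}). In \S\ref{nef} we subtract multiples of $\lambda$ from an adjoint class until it stops being ample. We make a component of its null locus into a log canonical center, and the inequality on a divisor over this center gives a contradiction. This proves Theorem~\ref{main}(2). For (1) we resolve $\mu$ and run the minimal model program back down to $Z$. By (2), $\mu$ remains a morphism at each step.
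\end{Review}

\tableofcontents

\section{Stable Pairs, Discriminants, and Dlt Models}

We use the terminology of \cite{Ko1}. Boundaries have rational coefficients. An \emph{alteration} is a projective surjective generically finite morphism of varieties. An \emph{snc pair} is a smooth projective variety with a reduced simple normal crossing divisor. We often use the same letter for a divisor class and its pullbacks.

\begin{Review}\textsc{The classes $\lambda_m$.}\label{lambdam}
The stack $\ocM$ is proper and Deligne--Mumford, and $\oM$ is projective \cite{Ko2,Fu1,KP}. We may replace $\ocM$ by a reduced irreducible component. For $m$ large and divisible, $m(K_{X/\ocM}+D)$ is Cartier and its direct image $\cE_m$ is a vector bundle, of rank $r$ say, whose formation commutes with base change. Put
$$\lambda_m=\frac{2}{nmr}\,c_1(\cE_m).$$
We have $r=vm^n/n!+O(m^{n-1})$, and the Knudsen--Mumford expansion gives $c_1(\cE_m)=\kappa\, m^{n+1}/(n+1)!+O(m^n)$. Hence $\lambda_m\to\lambda$ in $N^1(\oM)_\bR$. The class $\lambda$ is ample by \cite[Th.~1.2]{PX}, applied to a finite normal cover of $\oM$ which carries a family. So $\lambda_m$ is ample for $m$ large, and we only consider such $m$.
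\end{Review}

\begin{Review}\textsc{The discriminant.}\label{disc}
A rational map $Z\dashrightarrow\oM$ comes from a family over a finite extension of $\bC(Z)$. Resolving the generic fibre and shrinking, we obtain a chart which is \'etale over $Z$. Thus $e_P=1$ for almost all $P$, and finitely many charts suffice to realize all the finite indices $e_P$. The number $e_P$ depends only on the valuation $\ord_P$. So the inequality $\Delta_\mu\le\Delta$ is preserved by birational contractions, and by extracting divisors with coefficient~$1$.
\end{Review}

\begin{Definition}\label{integral}
Let $\Delta$ be a boundary on a normal variety $Z$. Let $T\to Z$ be an alteration with $T$ normal, and $Q\subset T$ a prime divisor mapping onto a prime divisor $P\subset Z$. Let $\delta$ be the coefficient of $P$ in $\Delta$, and $y$ a uniformizer of $\cO_{Z,P}$. A derivation $\xi$ of $\bC(T)$ is \emph{$\Delta$-integral at $Q$} if
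$$\xi(\cO_{Z,P})\subset\cO_{T,Q}\qquad\text{and}\qquad\ord_Q\xi(y)\ge\delta\ord_Qy.$$
\end{Definition}

These derivations form an $\cO_{T,Q}$-module, which decreases as $\delta$ increases. Choose \'etale coordinates $y=y_1,\dots,y_d$ at a general point of $P$. If $\delta=1$, the module has basis $y_1\partial_1,\partial_2,\dots,\partial_d$, so it consists of the vector fields which are logarithmic along $Q$. Suppose instead that $\delta=1-1/e$ and that $T\to Z$ factors, near the generic point of $Q$, through a smooth variety $U$ with ramification index $e$ over $P$. If $u$ is a uniformizer on $U$, the module has basis $u^{e-1}\partial_1,\partial_2,\dots,\partial_d$. So it is the $\cO_{T,Q}$-span of the tangent sheaf $\cT_U$.

\begin{Review}\textsc{Dlt models.}\label{dlt}
We need two results of the minimal model program.

(a) Let $(Z,\Delta)$ be projective and log canonical, $Z'\to Z$ a projective log resolution, and $\Delta'$ the strict transform of $\Delta$ plus the reduced exceptional divisor. Then a $(K_{Z'}+\Delta')$-minimal model program over $Z$ with scaling terminates with a $\bQ$-factorial dlt pair crepant over $(Z,\Delta)$ \cite[Th.~3.4]{Bi1}. The discrepancy of a contracted divisor increases strictly, so no log canonical place of $(Z,\Delta)$ is contracted.

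(b) Let $Z$ be normal and projective, and $\Gamma$ an effective $\bQ$-divisor with $K_Z+\Gamma$ $\bQ$-Cartier. There is a projective birational morphism $p\colon Z_1\to Z$ with $(Z_1,\Delta_1)$ $\bQ$-factorial and dlt, and
$$K_{Z_1}+\Delta_1+F=p^*(K_Z+\Gamma),\qquad F\ge0.$$
Here $\Delta_1$ is the reduced exceptional divisor plus the strict transform of $\Gamma$ with its coefficients truncated at $1$, and $F$ lies over the locus where $(Z,\Gamma)$ is not log canonical \cite[Th.~3.10]{Fu2}. Let $E$ be a divisor of discrepancy $-1$ whose center is not contained in that locus. Applying (a) to $(Z_1,\Delta_1)$, we can arrange that $E$ is a divisor on $Z_1$.
\end{Review}

\section{Higgs Bundle $\cH$ of the Determinant}\label{higgs}

\begin{Review}\label{hodge}
Let $(T,B)$ be an snc pair. Let $V\to T\setminus B$ be smooth and projective of relative dimension $N$, and $D_V\subset V$ a reduced divisor with relative simple normal crossings. The groups $H^N$ of the fibres of $V\setminus D_V$ form an admissible variation of mixed Hodge structure. Assume that its monodromy around $B$ is unipotent. We recall some standard facts, see \cite{SZ,Ka,FF}.

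The Hodge and weight filtrations extend to the Deligne extension, with locally free bigraded pieces. Let $\cH$ be the associated graded bundle for the Hodge filtration. The Gauss--Manin connection induces a Higgs field $\theta\colon\cH\to\cH\otimes\Omega^1_T(\log B)$. Equivalently, it induces commuting operators $\theta_\xi$ which depend linearly on $\xi\in\cT_T(-\log B)$. Any product of $N+1$ of them is zero.

The formation of $(\cH,\theta)$ commutes with pullback by an alteration $(T',B')\to(T,B)$ of snc pairs, where $B'$ contains the inverse image of $B$. We refer to such a replacement as \emph{enlarging} $T$.

Let $R$ be the local ring of a prime divisor of $T$. Let $V_R$ be a projective semistable model of the generic fibre, meaning that $V_R$ is regular and its closed fibre plus the closure of $D_V$ is a reduced simple normal crossing divisor. Then
\begin{equation}\label{lattice}
\cH\otimes R=\bigoplus_kH^k\bigl(V_R,\Omega^{N-k}_{V_R/R}(\log)\bigr),
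\end{equation}
with logarithmic poles along that divisor. On the generic fibre, $\theta_\xi$ is cup product and contraction with the Kodaira--Spencer class of $\xi$.
\end{Review}

The next theorem is due to Langer \cite{La}; see \cite{FF,Br} for earlier results of this kind. It is essential for us that $q(S)$ may lie in $B$.

\begin{Theorem}\label{langer}
Let $q\colon S\to T$ be a morphism from a smooth projective variety. Let $\cN\subset q^*\cH$ be a subsheaf whose generic fibre is preserved by $q^*\cT_T(-\log B)$. Then $-c_1(\cN)$ is pseudo-effective.
\end{Theorem}

\begin{proof}
The rational Chern classes of $\cH$ vanish, because the Deligne extension has nilpotent residues \cite[App.~B]{EV}. The weight graded pieces of $\cH$ come from polarized variations of Hodge structure, so they are semistable Higgs bundles of degree zero on general complete intersection curves \cite{Si}. Hence $(\cH,\theta)$ is slope semistable.

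The characteristic zero version of \cite[Th.~0.2]{La}, proved in the same paper, concerns exactly this situation: for a semistable logarithmic Higgs bundle with vanishing Chern classes, its pullback by any morphism $\gamma$ from a smooth projective curve is semistable as a module over $\operatorname{Sym}\gamma^*\cT_T(-\log B)$. This is our assertion when $S$ is a curve. In general it shows that $\det\cN$ has nonpositive degree on every curve through a general point of $S$, and we conclude by \cite{BDPP}.
\end{proof}

\begin{Review}\textsc{Construction.}\label{construction}
Let $Z$ be normal and projective, and $\mu\colon Z\to\oM$ a morphism. Fix $m$ and $r$ as in \ref{lambdam}, and put $N=nr$. Let $\bK$ be an algebraic closure of $\bC(Z)$, and $(X,D)$ the stable pair over $\bK$ given by $\mu$. Choose finitely many charts as in \ref{disc}. For each of these charts $U$ and each embedding $\bC(U)\subset\bK$ over $\bC(Z)$, fix an identification of the geometric generic fibre with $(X,D)$. This gives finitely many resolutions $(\tX,\tD)$ of $X$.

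Let $(W,D_W)=(X,D)^r$ and $(\tW,\tD_W)=(\tX,\tD)^r$. A basis $s_1,\dots,s_r$ of $H^0(X,m(K_X+D))$ determines a nonzero section
$$s=\det(\pr_j^*s_i)\in H^0\bigl(W,m(K_W+D_W)\bigr).$$
On each irreducible component of $W$ where $s\neq0$, the $m$-canonical form $s$ has an $m$-th root over a finite extension of the function field. Let $V$ be a disjoint union of smooth projective models of these extensions. We choose it so that it maps to each $\tW$, and so that the inverse images of all the $\tD_W$ lie in a simple normal crossing divisor $D_V$. We obtain
$$\sigma\in H^0\bigl(V,\Omega^N_V(\log D_V)\bigr),\qquad\sigma^m=s.$$

Now choose an snc pair $(T,B)$ and an alteration $T\to Z$, with $\bC(T)\subset\bK$, such that:
\begin{itemize}
\item all the data above, including the embeddings, are defined over $\bC(T)$;
\item $(X,D)$ extends to a family of stable pairs over $T$;
\item $(V,D_V)$ extends to a family over $T\setminus B$ as in \ref{hodge}.
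\end{itemize}
Then $\sigma$ is a rational section of $\cH$, and $s_1\wedge\dots\wedge s_r$ is a rational section of $\det\cE_m$ on $T$. Put
\begin{equation}\label{Lambda}
\Lambda=\tfrac1m\dv(s_1\wedge\dots\wedge s_r)\equiv\tfrac N2\,\lambda_m.
\end{equation}
This $\bQ$-divisor is nef.
\end{Review}

The use of fibre powers and cyclic covers, and the argument for part (2) below, come from \cite{VZ}. Part (1) is where stability is used.

\begin{Proposition}\label{sigma}
The following hold on $T$ and on every enlargement of $T$.
\begin{enumerate}
\item $\Lambda$ is an integral divisor, and $\sigma$ is a regular section of $\cH(-\Lambda)$ which vanishes along no divisor.
\item Let $Q\subset T$ be a prime divisor mapping onto a divisor $P\subset Z$. If $\xi_1,\dots,\xi_k$ are $\Delta_\mu$-integral at $Q$, then the rational section $\theta_{\xi_1}\cdots\theta_{\xi_k}\sigma$ of $\cH(-\Lambda)$ has no pole along $Q$.
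\end{enumerate}
\end{Proposition}

\begin{proof}
Let $Q\subset T$ be any prime divisor, $R$ its local ring, and $t$ a uniformizer. Both assertions compare orders of vanishing along $Q$, so they can be checked after enlarging $T$ and replacing $Q$ by a divisor over it. Thus we can assume that $a=\ord_Q\Lambda$ is an integer. By \cite{KKMS} we can also assume that there is a semistable model $V_R$, and that it maps to any given projective model of $W$ or $\tW$. Replace $s$ by $t^{-ma}s$ and $\sigma$ by $t^{-a}\sigma$. Then $a=0$, and $s$ is the determinant of an $R$-basis of $\cE_m\otimes R$.

(1) We must show that $\sigma$ lies in $\cH\otimes R$ and is not divisible by $t$. Let $W_R$ be the $r$-th fibre power of the stable family $X_R$, and let $W_0=X_0^r$ be its closed fibre. Products of semi log canonical pairs are semi log canonical, so $(W_R,D_W+W_0)$ is semi log canonical \cite[2.3]{Ko2}. The pullback of $s$ under the generically finite morphism $V_R\to W_R$ therefore has at most logarithmic poles along the closed fibre. Hence $\sigma\in H^0(V_R,\Omega^N_{V_R/R}(\log))$, which lies in $\cH\otimes R$ by \eqref{lattice}.

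The basis restricts to linearly independent sections on $X_0$, so $s|_{W_0}\ne0$. As $W_0$ is reduced, $s$ is nonzero at one of its generic points $\eta$. At $\eta$ the scheme $W_R$ is smooth over $R$, and $s$ generates $\omega_{W_R/R}^m$. The component of $W_R$ through $\eta$ is dominated by $V_R$, so a generic point of the closed fibre of $V_R$ maps to $\eta$. The map is \'etale there, since $t$ is a uniformizer on both sides. So $\sigma$ generates $\Omega^N_{V_R/R}$ at this point, and is not divisible by $t$.

(2) If $e_P=\infty$, then the $\xi_i$ are logarithmic along $Q$ and the assertion follows from (1). Otherwise one of our charts $U$ has a divisor of ramification index $e_P$ over $P$. The valuations over $\ord_P$ in a Galois extension are conjugate, so $Q$ lies over this divisor for one of the embeddings $\bC(U)\subset\bC(T)$. By linearity and \ref{integral}, we can assume that the $\xi_i$ are local sections of $\cT_U$.

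Since $\ocM$ is separated, $X_R$ is the pullback of the family over $U$. Let $(\tW_R,\tD_W)$ be the pullback of the $r$-th fibre power of its simultaneous resolution, and let $\cL=\omega_{\tW_R/R}(\tD_W)$. Then $s\in H^0(\tW_R,\cL^m)$. Choose $V_R$ with a morphism $\rho\colon V_R\to\tW_R$. The form $\sigma$ is the image of a rational section $\phi$ of $\rho^*\cL$ with $\phi^m=\rho^*s$, and $\phi$ is regular because $V_R$ is normal. Pulling back logarithmic forms and multiplying by $\phi$ gives maps
$$\phi_k\colon H^k\bigl(\tW_R,\Omega^{N-k}_{\tW_R/R}(\log\tD_W)\otimes\cL^{-1}\bigr)\longrightarrow H^k\bigl(V_R,\Omega^{N-k}_{V_R/R}(\log)\bigr),$$
with $\phi_0(1)=\sigma$. The resolution is log smooth over $U$, so each $\xi_i$ has a Kodaira--Spencer class
$$\ks(\xi_i)\in H^1\bigl(\tW_R,\cT_{\tW_R/R}(-\log\tD_W)\bigr).$$
It acts on the sources of the $\phi_k$ by cup product and contraction. On the generic fibre, the Kodaira--Spencer classes of $V$ and of $\tW$ have the same image in $H^1(V,\rho^*\cT_{\tW}(-\log\tD_W))$. Hence $\theta_{\xi_i}\circ\phi_k=\phi_{k+1}\circ\ks(\xi_i)$, and
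$$\theta_{\xi_1}\cdots\theta_{\xi_k}\sigma=\phi_k\bigl(\ks(\xi_1)\cdots\ks(\xi_k)\cdot1\bigr).$$
The right hand side lies in $\cH\otimes R$ by \eqref{lattice}.
\end{proof}

\section{Regularity in Codimension Two}\label{codim2}

Proposition~\ref{sigma}(2) says nothing about the divisors of $T$ which are contracted in $Z$. We cannot ignore them, because we are going to restrict to a divisor.

\begin{Lemma}\label{hartogs}
Let $Z^\circ\subset Z$ be an affine open set, $U\to Z^\circ$ a finite surjective morphism from a smooth variety, and $E_U\subset U$ a smooth divisor. Suppose that every prime divisor of $U$ not contained in $E_U$ has ramification index at least $e_P$ over its image $P$. Enlarge $T$ so that the inverse image $T^\circ$ of $Z^\circ$ maps to $U$, and $B$ contains the inverse image of $E_U$. Then for all $\xi_1,\dots,\xi_k\in H^0(U,\cT_U(-\log E_U))$, the section
$$w=\theta_{\xi_1}\cdots\theta_{\xi_k}\sigma$$
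of $\cH(-\Lambda)$ is regular on $T^\circ$.
\end{Lemma}

\begin{proof}
We use descending induction on $k$. For $k>N$ we have $w=0$. Locally on $U$ we can write $\theta w=\sum_j\theta_{\zeta_j}w\otimes\omega_j$, where the $\zeta_j$ are global sections of $\cT_U(-\log E_U)$ forming a local basis, and the $\omega_j$ are the dual basis. The $\omega_j$ pull back to sections of $\Omega^1_T(\log B)$. So by induction $\theta w$ is a regular section of $\cH(-\Lambda)\otimes\Omega^1_T(\log B)$ on $T^\circ$.

Assume $w\neq0$. Let $F_+$ and $F_-$ be its divisors of zeros and poles on $T^\circ$. Along a divisor which dominates a component of $E_U$ the $\xi_i$ are logarithmic. Along a divisor which dominates any other divisor of $U$ they are $\Delta_\mu$-integral, by \ref{integral}. So Proposition~\ref{sigma} shows that $F_-$ is exceptional over $U$.

Suppose $F_-\ne0$. We apply the negativity lemma \cite[3.6.2]{BCHM} to the birational part of the Stein factorization of $T^\circ\to U$. It gives a component $Q$ of $F_-$ which is covered by complete curves $C$ with $F_-\cdot C<0$. The section $w$ defines a map
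$$\cO_{T^\circ}(\Lambda+F_+-F_-)\longrightarrow\cH$$
which does not vanish along $Q$. Its composite with $\theta$ does vanish along $Q$, since $w$ has a pole there and $\theta w$ does not. Take $C$ through a general point of $Q$. On the normalization of $C$ we obtain a rank one subsheaf of the pullback of $\cH$ which is killed by $\theta$. Its degree is $(\Lambda+F_+-F_-)\cdot C$, and this is positive because $\Lambda$ is nef and $C\not\subset F_+$. This contradicts Theorem~\ref{langer}.
\end{proof}

\begin{Notation}\label{setup}
For the rest of this section and the next, $(Z,\Delta)$ is a projective $\bQ$-factorial dlt pair, $\mu\colon Z\to\oM$ is a morphism with $\Delta_\mu\le\Delta$, and $E$ is a component of $\lfloor\Delta\rfloor$. Then $E$ is normal, and adjunction $K_E+\Delta_E=(K_Z+\Delta)|_E$ defines a dlt pair $(E,\Delta_E)$.
\end{Notation}

\begin{Lemma}\label{cover}
Let $P\subset E$ be a prime divisor whose coefficient $\delta$ in $\Delta_E$ is less than~$1$. Then there is a cover $U\to Z^\circ$ as in Lemma~\ref{hartogs} such that $Z^\circ$ meets $P$, the divisor $E_U$ is the inverse image of $E$, and every ramification index $e$ of $E_U\to E$ over $P$ satisfies $1-1/e\le\delta$.
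\end{Lemma}

\begin{proof}
Let $\Delta^\circ\le\Delta$ be obtained from $\Delta_\mu$ by raising the coefficient of $E$ to $1$. By inversion of adjunction, $(Z,\Delta)$ and hence $(Z,\Delta^\circ)$ are plt near the generic point of $P$. On a small affine neighbourhood $Z^\circ$ of this point we have $\lfloor\Delta^\circ\rfloor=E$, and there is a rational $l$-canonical form with divisor $-l\Delta^\circ$. Let $U$ be the normalization of $Z^\circ$ in the field obtained by adjoining an $l$-th root of this form. It is unramified along $E$, and has ramification index $e_{P'}$ along every other prime divisor $P'$. The root has divisor $-E_U$. So $K_U+E_U$ is Cartier and is the pullback of $K_Z+\Delta^\circ$. In particular $(U,E_U)$ is plt.

The coefficients of the different on $E_U$ are therefore integers less than $1$, so they vanish. Hence $U$ and $E_U$ are smooth at the codimension one points of $E_U$ \cite[\S4.1]{Ko1}, and we can shrink $Z^\circ$ to make them smooth. By the Hurwitz formula, $1-1/e$ is the coefficient of $P$ in the different of $\Delta^\circ-E$. This is at most $\delta$.
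\end{proof}

\begin{Review}\textsc{The section $\tau$.}\label{tau}
Enlarge $T$ so that a component $E'$ of $B$ maps onto $E$, and let $B_{E'}=(B-E')|_{E'}$. There is an exact sequence
$$0\to\cO_{E'}\to\cT_T(-\log B)|_{E'}\to\cT_{E'}(-\log B_{E'})\to0.$$
The section $1$ of $\cO_{E'}$ acts on $\cH|_{E'}$ by a nilpotent operator $\nu$, the residue of $\theta$, which commutes with all the $\theta_\xi$. By Proposition~\ref{sigma}(1), $\sigma|_{E'}$ is a nonzero section of $\cH(-\Lambda)|_{E'}$. Let
$$\tau=\nu^j(\sigma|_{E'}),$$
with $j\ge0$ maximal such that $\tau\ne0$. The action on $\ker\nu$ factors through $\cT_{E'}(-\log B_{E'})$. So $\theta_{\xi_1}\cdots\theta_{\xi_k}\tau$ makes sense, as a rational section, for any derivations $\xi_i$ of $\bC(E')$ or of a finite extension of it. If we enlarge $T$ and replace $E'$ by a divisor over it, then $\tau$ is pulled back and multiplied by a nonzero constant.
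\end{Review}

\begin{Proposition}\label{regular}
Let $\hE\to E$ be a resolution. Let $\hDelta$ be a boundary on $\hE$ which is at least the strict transform of $\Delta_E$ plus the reduced exceptional divisor. Let $S\to E'$ be a smooth alteration such that the induced map $S\to\hE$ is a morphism, and let $Q\subset S$ be a prime divisor mapping onto a divisor $P\subset\hE$. If $\xi_1,\dots,\xi_k$ are $\hDelta$-integral at $Q$, then $\theta_{\xi_1}\cdots\theta_{\xi_k}\tau$ has no pole along $Q$, as a section of the pullback of $\cH(-\Lambda)$.
\end{Proposition}

\begin{proof}
If $P$ has coefficient $1$ in $\hDelta$, then the $\xi_i$ are logarithmic along $Q$. At the generic point of $Q$ they map to regular sections of the pullback of $\cT_{E'}(-\log B_{E'})$. Since $\tau$ is regular, we are done.

Otherwise $P$ is a divisor on $E$, and Lemma~\ref{cover} gives a cover $U\to Z^\circ$. Enlarge $T$ as in Lemma~\ref{hartogs}, and replace $E'$, $S$, and $Q$ by varieties over them. Then $E'\cap T^\circ$ maps onto a component of $E_U$. By \ref{integral} and the last assertion of Lemma~\ref{cover}, the $\xi_i$ lie in the $\cO_{S,Q}$-span of $\cT_{E_U}$. So we can assume that they are vector fields on $E_U$. As $U$ is affine, they lift to sections $\tilde\xi_i$ of $\cT_U(-\log E_U)$. Then
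$$\theta_{\xi_1}\cdots\theta_{\xi_k}\tau=\nu^j\bigl((\theta_{\tilde\xi_1}\cdots\theta_{\tilde\xi_k}\sigma)|_{E'}\bigr).$$
By Lemma~\ref{hartogs} this is regular on $E'\cap T^\circ$, which contains the image of the generic point of $Q$.
\end{proof}

\section{Arakelov Inequality on a Boundary Divisor}\label{arakelov}

\begin{Review}\label{CP}
A curve class on a smooth projective variety is \emph{movable} if it is nonnegative on all effective divisors. Torsion-free sheaves have Harder--Narasimhan filtrations with respect to a movable class, and the minimal slope of a tensor product (modulo torsion) is the sum of the minimal slopes. See \cite{GKP} and \cite[\S2]{CP}.

Let $\hDelta$ be a boundary with simple normal crossing support on a smooth projective variety $\hE$. The orbifold tangent bundle of $(\hE,\hDelta)$ is a vector bundle $\cF_1$ on a suitable smooth finite Galois cover $\hE_1\to\hE$ \cite[\S5]{CP}. Its stalk at each prime divisor is the module of $\hDelta$-integral derivations, and $c_1(\cF_1)=-(K_{\hE}+\hDelta)$. The theorem of Campana and P\u aun \cite[Th.~1.3]{CP}, in dual form, is the following. \emph{If $K_{\hE}+\hDelta$ is pseudo-effective, then every subsheaf of $\cF_1$ has nonpositive degree on the pullback of every movable class of $\hE$.}
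\end{Review}

\begin{Theorem}\label{boundary}
In the situation of \ref{setup}, let $M$ be a nef $\bR$-Cartier class on $E$. If $K_E+\Delta_E+M$ is pseudo-effective, then so is $K_E+\Delta_E+M-\lambda$.
\end{Theorem}

\begin{proof}
We can assume that $d=\dim E$ is positive. Let $\hE\to E$ be a log resolution of $(E,\Delta_E)$. Let $A$ be a small ample class on $\hE$ such that $M+A$ is rational. Let $\hDelta$ be the sum of the strict transform of $\Delta_E$, the reduced exceptional divisor, and a general $\bQ$-divisor with small coefficients in the ample class $M+A$. Then
$$K_{\hE}+\hDelta\equiv(K_E+\Delta_E+M)+A+F,$$
where $F$ is effective, exceptional over $E$, and independent of $A$. In particular $K_{\hE}+\hDelta$ is pseudo-effective. We will show that
\begin{equation}\label{goal}
\lambda_m\cdot\alpha\le(K_{\hE}+\hDelta)\cdot\alpha
\end{equation}
for every movable class $\alpha$ on $\hE$. Letting $A\to0$ and $m\to\infty$, we find that $K_E+\Delta_E+M-\lambda+F$ is pseudo-effective on $\hE$. The theorem follows by pushing forward to $E$.

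Choose $S$ as in Proposition~\ref{regular} which also maps to $\hE_1$. By equivariant resolution we can arrange that $\bC(S)$ is Galois over $\bC(\hE_1)$ and that the Galois group acts on $S$. We compute all degrees on $S$ with respect to the pullback of $\alpha$. This is a movable class, and divisors contracted in $\hE$ have degree zero.

Let $\cF$ be the pullback of $\cF_1$ to $S$. Its maximal destabilizing subsheaf is Galois invariant, so it agrees with the pullback of a subsheaf of $\cF_1$ at every divisor which is not contracted in $\hE$. By \ref{CP}, all Harder--Narasimhan slopes of $\cF$ are therefore nonpositive. Choose a basis $x_1,\dots,x_d$ of the generic fibre of $\cF$ compatible with the Harder--Narasimhan filtration. Let $-a_i$ be the slope of the graded piece to which $x_i$ belongs. Then
\begin{equation}\label{slopes}
a_i\ge0,\qquad\sum a_i=\deg(K_{\hE}+\hDelta).
\end{equation}

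Let $I\subset\bC(S)[x_1,\dots,x_d]$ be the annihilator of $\tau$, where $x_i$ acts by $\theta_{x_i}$. It is a proper ideal, and it contains all monomials of degree greater than $N$. Put $\cP=\bigoplus_{k\le N}\operatorname{Sym}^k\cF$. Let $\cA$ be the torsion-free quotient of $\cP$ with generic fibre $\bC(S)[x]/I$, and let $\ell>0$ be its rank. We estimate $\deg\cA$ from both sides.

The action on $\tau$ gives an injective rational map from $\cA$ to the pullback of $\cH(-\Lambda)$. By Proposition~\ref{regular} it has poles only along divisors contracted in $\hE$. Its generic image is preserved by $\cT_T(-\log B)$. So Theorem~\ref{langer} gives
\begin{equation}\label{upper}
\deg\cA\le-\ell\deg\Lambda.
\end{equation}

For the lower bound, give the monomial $x^u$ the weight $\sum a_iu_i$. Let $\cP_t\subset\cP$ be the saturated subsheaf spanned generically by the monomials of weight at most $t$. It is the saturation of a sum of images of tensor products of steps of the Harder--Narasimhan filtration, each product having minimal slope at least $-t$. Hence $\cP_t$ has minimal slope at least $-t$.

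Order the monomials first by weight, then by degree, and then lexicographically. Let $\Sigma$ be the set of exponents of the monomials which are not leading terms of elements of $I$. These monomials form a basis of the generic fibre of $\cA$, and those of weight at most $t$ form a basis of the image of $\cP_t$. Filtering $\cA$ by the images of the $\cP_t$, we get
$$\deg\cA\ge-\sum_{u\in\Sigma}\sum_ia_iu_i.$$
This set of monomials is closed under division. So for fixed $i$ it is a disjoint union of strings $h,hx_i,\dots,hx_i^b$, where $x_i$ does not divide $h$ and $b\le N$. The mean exponent of $x_i$ on such a string is $b/2$. Therefore $\sum_{u\in\Sigma}u_i\le\ell N/2$, and by \eqref{slopes}
\begin{equation}\label{lower}
\deg\cA\ge-\ell\,\tfrac N2\deg(K_{\hE}+\hDelta).
\end{equation}
Now \eqref{upper}, \eqref{lower}, and \eqref{Lambda} give \eqref{goal}.
\end{proof}

\begin{Corollary}\label{iterate}
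Let $(Z,\Delta)$ and $\mu$ be as in \ref{setup}. Let $(E,\Delta_E)$ be either $(Z,\Delta)$ itself or a component of $\lfloor\Delta\rfloor$ with its different, and let $M$ be a nef $\bR$-Cartier class on $E$. If $K_E+\Delta_E+M+t\lambda$ is pseudo-effective for some $t$, then $K_E+\Delta_E+M-\lambda$ is pseudo-effective.
\end{Corollary}

\begin{proof}
The first case reduces to the second, by regarding $Z$ as the boundary divisor $Z\times\{0\}$ of $(Z\times\bP^1,\Delta\times\bP^1+Z\times\{0\})$. Since $\lambda$ is nef, we can assume that $t$ is a positive integer. Now apply Theorem~\ref{boundary} successively to the nef classes $M+t\lambda$, $M+(t-1)\lambda,\dots,M$.
\end{proof}

\section{$K_Z+\Delta-\lambda$ is Nef, and $\mu$ is a Morphism}\label{nef}

\begin{Theorem}\label{nefthm}
Let $(Z,\Delta)$ be a projective log canonical pair, $\mu\colon Z\to\oM$ a morphism with $\Delta_\mu\le\Delta$, and $M$ a nef $\bQ$-Cartier class. If $K_Z+\Delta+M$ is $\mu$-nef, then $K_Z+\Delta+M-\lambda$ is nef.
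\end{Theorem}

\begin{proof}
Adding a small ample class to $M$, we can assume that $M$ is ample and $K_Z+\Delta+M$ is $\mu$-ample. Then $K_Z+\Delta+M-t\lambda$ is ample for $t\ll0$. Let $t_0$ be the largest real number $\le1$ such that
$$\Theta=K_Z+\Delta+M-t_0\lambda$$
is nef, and suppose that $t_0<1$. Then $\Theta$ is not ample. On the other hand $\Theta+\lambda$ is ample, being a convex combination of $\Theta$ and an ample class.

Let $Z_0$ be an irreducible component of the augmented base locus $\mathbf B_+(\Theta)$. By Nakamaye's theorem, in the form proved in \cite{Bi2}, the augmented base locus of a nef $\bR$-Cartier class on a projective variety is the union of the positive-dimensional subvarieties on which the class is not big. Hence $\dim Z_0>0$ and $\Theta|_{Z_0}$ is not big. We will show that it is big.

Making a component of a base locus into a log canonical center is a device taken from Takayama \cite{Ta}.

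\begin{Claim}
If $Z_0\ne Z$, there are an ample class $H$, a number $b\ge0$, and an effective $\bQ$-Cartier divisor $G\equiv b(\Theta-H)$ such that $(Z,\Delta+G)$ is log canonical at the generic point of $Z_0$ and has a divisor $E$ of discrepancy $-1$ with center $Z_0$.
\end{Claim}

\begin{proof}
Choose a small ample $\bR$-divisor $H$ such that $\Theta-H$ is a $\bQ$-divisor with stable base locus $\mathbf B_+(\Theta)$ \cite[\S1]{ELMNP}. Choose $k$ such that the base ideal $\mathfrak b$ of $|k(\Theta-H)|$ cuts out this locus. Let $c\ge0$ be the log canonical threshold of $\mathfrak b$ with respect to $(Z,\Delta)$ at the generic point of $Z_0$. It is computed by a divisor $E$ whose center contains $Z_0$ and lies in $\mathbf B_+(\Theta)$, and so equals $Z_0$. Take general members $G_1,\dots,G_l$ of the linear system, with $l>c$. By Bertini's theorem on a log resolution of $\mathfrak b$, the divisor $G=\frac cl\sum G_i$ has the required properties.
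\end{proof}

If $Z_0\neq Z$, apply \ref{dlt}(b) to $\Delta+G$ and $E$. We get a morphism $p\colon(Z_1,\Delta_1)\to Z$ such that $E$ is a component of $\lfloor\Delta_1\rfloor$. If $Z_0=Z$, put $G=0$ and $b=0$, let $H$ be any ample class, and let $(E,\Delta_E)=(Z_1,\Delta_1)$ be a crepant model as in \ref{dlt}(a). In both cases $\Delta_{\mu\circ p}\le\Delta_1$ by \ref{disc}, the variety $E$ maps onto $Z_0$, and
$$K_E+\Delta_E+F_E=p^*(K_Z+\Delta+G)|_E,$$
where $F_E$ is effective and does not dominate $Z_0$.

The divisor $F_E$ is bounded above by the pullback of a Cartier divisor on $Z_0$, and $\Theta+\lambda$ is ample. So $K_E+\Delta_E+a(\Theta+\lambda)$ is pseudo-effective for some $a>0$. By Corollary~\ref{iterate}, applied to the nef class $a\Theta$, the class $K_E+\Delta_E+a\Theta-\lambda$ is pseudo-effective. Adding $F_E$, we see that
$$K_Z+\Delta+G+a\Theta-\lambda\ \equiv\ (1+a+b)\,\Theta-\bigl(M+bH+(1-t_0)\lambda\bigr)$$
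has pseudo-effective pullback to $E$. Pseudo-effectivity descends under surjective morphisms of projective varieties, so this class is pseudo-effective on $Z_0$. Since $M+bH+(1-t_0)\lambda$ is ample, $\Theta|_{Z_0}$ is big. This is the required contradiction.
\end{proof}

\begin{Lemma}\label{factor}
Let $(Z,\Delta)$ and $\mu$ be as in Theorem~\ref{nefthm}. Let $g\colon Z\to Z'$ be a contraction to a normal projective variety with $-(K_Z+\Delta)$ $g$-nef. Then $\mu$ factors through $g$.
\end{Lemma}

\begin{proof}
Fix an ample divisor $A$ on $Z$ and a rational $\eps>0$. If $H$ is sufficiently ample on $Z'$, then $M=-(K_Z+\Delta)+\eps A+g^*H$ is ample. By Theorem~\ref{nefthm}, $\eps A+g^*H-\lambda$ is nef. So $\lambda\cdot C\le\eps A\cdot C$ for every curve $C$ contracted by $g$. Letting $\eps\to0$ gives $\lambda\cdot C=0$. As $\lambda$ is ample on $\oM$, the map $\mu$ is constant on the fibres of $g$, and the rigidity lemma applies.
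\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{mmp}]
Choose a projective log resolution $Z'\to Z$ of $(Z,\Delta)$ on which $\mu$ is a morphism, and run the program of \ref{dlt}(a):
$$(Z',\Delta')=(Z_1,\Delta_1)\dashrightarrow\dots\dashrightarrow(Z_k,\Delta_k)\longrightarrow(Z,\Delta).$$
Each pair is projective and log canonical, and its boundary is at least the discriminant by \ref{disc}. Suppose that $\mu$ is a morphism on $Z_i$, with $i<k$. By Lemma~\ref{factor} it factors through the extremal contraction of $Z_i$. The variety $Z_{i+1}$ maps to the target of this contraction, so $\mu$ is a morphism on $Z_{i+1}$. By induction $\mu$ is a morphism on $Z_k$. Since $K_{Z_k}+\Delta_k$ is trivial over $Z$, Lemma~\ref{factor} shows that $\mu$ is a morphism on $Z$. This proves (1).

Part (2) is now Theorem~\ref{nefthm} with $M=0$. In the situation of (3), $K_Z+\Delta+t\lambda$ is ample for $t\gg0$, and $K_Z+\Delta-\lambda$ is nef. Hence $K_Z+\Delta$ is ample. Corollary~\ref{mmp} follows from (1) and Lemma~\ref{factor}, since the hypotheses are preserved by the minimal model program.
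\end{proof}

\section{Log Canonical and Tropical Compactifications}

\begin{proof}[Proof of Corollary~\ref{stable}]
Let $p\colon(Z',\Delta')\to(Z,\Delta_\mu)$ be a log canonical modification. Then $\Delta_{\mu\circ p}\le\Delta'$. Since $\mu$ is finite, $K_{Z'}+\Delta'$ is ample over $\oM$. It is therefore ample, by Theorem~\ref{main}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lcthm}]
By Zariski's main theorem $Y$ is open in $\oY_{\sts}$. Since $Y$ is itself a chart, we have $\Delta_\mu\le B$ on every normal compactification.

(1) The moduli map extends to $Z$ by Theorem~\ref{main}(1). It lifts to $\oY_{\sts}$ because $Z$ is normal and $\oY_{\sts}\to\oM$ is finite.

(2) Suppose that $(\oY_{\sts},B)$ has a log canonical modification $\oY$. It is an isomorphism over $Y$, so $\oY$ is a compactification of $Y$, and its boundary as a modification is the divisor $B$. The class $K_{\oY}+B$ is ample over $\oM$, and hence ample by Theorem~\ref{main}(3). Since $(\oY,B)$ is log canonical, the section ring of $K_{\oY}+B$ is $R(Y)$. Thus $R(Y)$ is finitely generated, $Y$ is log minimal, and $\oY=\oY_{\lc}$.

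Conversely, suppose that $R(Y)$ is finitely generated. Let $(Z,B)$ be an snc compactification of $Y$. By (1) it maps to $\oY_{\sts}$, and this map is an isomorphism over $Y$. The class $\lambda$ is big on $Z$, so $K_Z+B+t\lambda$ is pseudo-effective for $t\gg0$. By Corollary~\ref{iterate}, $K_Z+B-\lambda$ is pseudo-effective, and so $K_Z+B$ is big. Hence $Z^c=\Proj R(Y)$ is the log canonical model of $(Z,B)$. That is, $Z\dashrightarrow Z^c$ is a birational contraction, and if $B^c$ is the image of $B$, then $(Z^c,B^c)$ is log canonical and $K_{Z^c}+B^c$ is ample. By \ref{disc} and Theorem~\ref{main}(1), the birational map $Z^c\dashrightarrow\oY_{\sts}$ is a morphism. The divisor $B\subset Z$ is the strict transform of the boundary of $\oY_{\sts}$ plus the reduced exceptional divisor, so the same holds for $B^c$. Thus $Z^c\to\oY_{\sts}$ is a log canonical modification.

(3) If $(\oY_{\sts},B)$ is log canonical, it is its own log canonical modification, and (2) applies. The converse also follows from (2).
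\end{proof}

\begin{proof}[Proof of Corollary~\ref{trop}]
By \cite[Th.~1.4]{Te}, the pair $(\oY_{\mathrm{trop}},B)$ has toroidal singularities and its log canonical bundle is globally generated. So $R(Y)$ is finitely generated and $\oY_{\mathrm{trop}}$ maps to $\Proj R(Y)$. Theorem~\ref{lcthm}(2) gives the second morphism. The limit of $y$ in the ambient toric variety is determined by the leading terms of the $u(y)$, and the stable limit is the image of this limit point in $\oM$.
\end{proof}

\begin{Review}\textsc{The constant is optimal.}\label{sharp}
Let $Z=\oM_{0,4}=\bP^1$ and let $\Delta$ be its three boundary points, so that $\deg(K_Z+\Delta)=1$. Let $X=\oM_{0,5}\to Z$ be the universal curve, with its four disjoint sections $S_i$. Put $D=a\sum S_i$, where $a$ is rational and $\frac12<a\le1$. This is a family of stable pairs, log smooth outside $\Delta$. We have $K_{X/Z}^2=-3$, $K_{X/Z}\cdot S_i=1$, and $S_i^2=-1$. Hence
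$$\deg\kappa=(2a-1)(3-2a),\qquad v=2(2a-1),\qquad\deg\lambda=\tfrac32-a.$$
The $n$-th fibre power of this family has volume $n!\,v^n$ and CM degree $\frac n2(n+1)!\,v^{n-1}\deg\kappa$, so it has the same value of $\deg\lambda$. This value tends to $1$ as $a\to\frac12$. Thus in no dimension $n$ can $\lambda$ be replaced in Theorem~\ref{main}(2) by $(1+\eps)\lambda$, with $\eps>0$ depending only on $n$.
\end{Review}

\end{document}
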